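\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ter}{\mathrm{Ter}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Def}{Def}

\title[Intersections of components of the stack of reduced curves]{Intersections of irreducible components of the moduli stack of reduced curves}
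\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over any field, finitely many irreducible components of the moduli stack of reduced $n$-pointed curves of genus $g$ always have a smoothable point in common. In particular, Bozlee's close connectedness theorem holds in every characteristic. We also determine how reducible the common curve has to be. In characteristic zero, components containing curves with $e_1, \ldots, e_r$ irreducible components share a curve with $1 + \sum (e_j - 1)$ irreducible components, and this is optimal. In characteristic $p$ and positive genus the same holds with $\lceil g/(p-1) \rceil$ in place of the leading $1$. For all large $p$ this term is optimal up to an additive constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The moduli stack $\UU_{g,n}$ of reduced connected $n$-pointed curves of genus $g$ in general has irreducible components other than the component $\VV_{g,n}$ of smoothable curves \cite{Mum, Pin}. Bozlee proved that $\UU_{g,n}$ is connected \cite{Boz24}, and then that in characteristic zero it is \emph{closely connected}, meaning that every irreducible component meets $\VV_{g,n}$ \cite[Theorem 1.1]{Boz26}. We remove the hypothesis on the characteristic and decide which sets of components meet.

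\begin{theorem} \label{thm:main_intro} (= Theorem \ref{thm:main})
Let $k$ be any field. A set of irreducible components of $\UU_{g,n} \times \Spec k$ has nonempty intersection if and only if it is finite. In that case the intersection is connected and contains a smoothable $k$-point.
\end{theorem}

There are infinitely many components when $g \geq 4$ (Remark \ref{rem:infinite}), so both alternatives occur. The proof of Theorem \ref{thm:main_intro} is short, but the curve it produces has more than $g$ irreducible components. Most of this paper is about how many are really needed. From now on $k$ is algebraically closed of characteristic $p \geq 0$, and we work over $k$.

\begin{definition}
For a nonempty closed subset $Z$ of $\UU_{g,n}$, let $e(Z)$ be the least number of irreducible components of a curve in $Z(k)$. Set
\[
  \theta_p(g) = \begin{cases} 1 & \text{if } p = 0 \text{ or } g = 0, \\ \lceil g/(p-1) \rceil & \text{otherwise.} \end{cases}
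\]
\end{definition}

\begin{theorem} \label{thm:bound_intro} (= Theorem \ref{thm:bound})
For irreducible components $W, W_1, \ldots, W_r$ of $\UU_{g,n}$, we have $e(W \cap \VV_{g,n}) = e(W)$ and
\[
  e(W_1 \cap \cdots \cap W_r \cap \VV_{g,n}) \leq \theta_p(g) + \sum_{j=1}^r (e(W_j) - 1).
\]
\end{theorem}

For example, if $p = 0$ or $p > g$, then all components containing an integral curve pass through a single integral curve. The bound is optimal in characteristic zero. In positive characteristic the term $\theta_p(g)$ is needed: two components containing integral curves may meet only in highly reducible ones.

\begin{theorem} \label{thm:sharp_intro} (= Theorems \ref{thm:sharp_zero} and \ref{thm:sharp_p}) \hfill
\begin{enumerate}
  \item Given positive integers $e_1, \ldots, e_r$, for all large $g$ there are irreducible components $W_j$ of $\UU_{g,n}$ with $e(W_j) = e_j$ and $e(W_1 \cap \cdots \cap W_r) \geq 1 + \sum_j (e_j - 1)$.
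  \item There is an absolute constant $c_0$ with the following property. If $p > 0$ and $q \geq c_0$ is a power of $p$, then for all $g$ and $n$ there are irreducible components $W_1, W_2$ of $\UU_{g,n}$ with
  \[
    e(W_1) = e(W_2) = 1 \quad \text{and} \quad e(W_1 \cap W_2) \geq \frac{g}{q-1} - c_0.
  \]
\end{enumerate}
\end{theorem}

For $p \geq c_0$ we may take $q = p$, and (ii) matches Theorem \ref{thm:bound_intro} up to an additive constant. For the finitely many smaller primes it matches only up to a constant factor, and we do not determine the best factor.

\bigskip

After some preliminaries in Section \ref{sec:basic}, we turn in Section \ref{sec:borel} to Ishii's territories. The proof in \cite{Boz26} finds a partition singularity in the closure of each orbit of a group acting on a territory, and \cite[Remark 7.9]{Boz26} shows that in characteristic $p$ there may be none. We show that the closure always contains an Arf singularity and that these are smoothable. Thus one can reach $\VV_{g,n}$ without changing the normalization, in any characteristic.

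\begin{theorem} (cf.\ Theorem \ref{thm:equinormalized})
For each $k$-point $C$ of $\UU_g$ there is a smoothable curve with the same seminormalization and the same delta invariants as $C$ which lies on every irreducible component containing $C$.
\end{theorem}

\bigskip

In Section \ref{sec:cones} we degenerate curves to cones. The construction goes back to Pinkham \cite{Pin}. Polishchuk showed, under restrictions on the characteristic, that it takes a curve with a suitable nonspecial divisor to a transverse union of cuspidal curves \cite[Section 2]{Pol17}; see also \cite{Pol19}. Theorem \ref{thm:main_intro} follows quickly from a characteristic-free form of this fact. Theorem \ref{thm:bound_intro} also needs Section \ref{sec:borel} and a supply of nonspecial divisors on the curves found there.

\bigskip

In Section \ref{sec:rigid} we construct two auxiliary kinds of singularities which deform only inside their territories. We use them in Section \ref{sec:lower} to prove Theorem \ref{thm:sharp_intro}. Theorems \ref{thm:main_intro} and \ref{thm:bound_intro} are proved in Section \ref{sec:main}, which does not depend on these two sections.

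\section{Basic theory} \label{sec:basic}

\subsection{The stack of reduced curves}

A \textbf{curve} is a reduced projective scheme of pure dimension one over an algebraically closed extension of $k$. It is connected unless we say otherwise, and its genus is its arithmetic genus. As in \cite{Boz26}, the markings in $\UU_{g,n}$ are arbitrary sections, which may coincide or pass through singular points. The stack $\UU_{g,n}$ is algebraic and locally of finite type, and so is the stack of possibly disconnected curves \cite[Appendix B]{Smy}. We write $\UU_g = \UU_{g,0}$, and $\VV_{g,n}$ is the closure of $\mathcal{M}_{g,n}$ over $k$.

We say that $C$ \textbf{specializes} to $Y$ if $Y$ lies in the closure of the point $C$. Lifting to a smooth chart shows that a specialization is realized by a family over $R = K[[\pi]]$, for some algebraically closed $K \supseteq k$: the generic fiber represents $C$ and the special fiber represents $Y$. Such a family is projective over $R$. We may always replace $R$ by its normalization in a finite extension.

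\begin{lemma} \label{lem:forget}
The forgetful map $\UU_{g,n} \to \UU_g$ takes each irreducible component onto an irreducible component, and the preimage of $\VV_g$ is $\VV_{g,n}$.
\end{lemma}
\begin{proof}
The map is a fiber power of the universal curve, so it is proper and flat. Hence it is closed and generizations lift along it, which gives the first claim. It also follows that a pointed curve over $\VV_g$ is a specialization of a smooth pointed curve, whose markings can then be moved apart.
\end{proof}

We will use the standard fact that there are no obstructions to globalizing deformations of curve singularities.

\begin{lemma} \label{lem:local_global} (See \cite[Deformation Problems, Application to isolated singularities]{Stacks}.)
Let $X$ be a reduced separated one-dimensional scheme of finite type over an algebraically closed field, with singular points $x_1, \ldots, x_s$. The morphism of deformation categories $\Def(X) \to \prod_i \Def(\widehat{\OO}_{X,x_i})$ is formally smooth.
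\end{lemma}

\subsection{Territories and monomial curves}

Let $A^+ = k + \prod_{i=1}^m t_i k[[t_i]]$. After a choice of coordinates on its branches, the complete local ring of an $m$-branch singularity is a subalgebra $B \subseteq A^+$. Its codimension $\gamma$ is the \textbf{genus} of the singularity, and $\delta = \gamma + m - 1$ is the delta invariant. We say that $B$ has \textbf{conductances at most $c$} if it contains $\prod_i t_i^c k[[t_i]]$. These subalgebras form a projective scheme $\Ter^\gamma_{(c, \ldots, c)}$, called a \textbf{territory} (\cite{Ish}, \cite[Theorem 2.5]{BGS}).

Given a curve $C$ of genus $g$ over $k$, we may keep its normalization fixed and let the local ring at each singular point vary in its territory. This defines a morphism from a product of territories to $\UU_g$ \cite[Section 4]{BGS}.

A \textbf{numerical monoid} is a submonoid $M \subseteq \NN$ with finite complement. The elements of $\NN - M$ are its \textbf{gaps}, and $g(M)$ is their number.

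\begin{definition}
For numerical monoids $M_1, \ldots, M_m$, let $X(M_1, \ldots, M_m)$ be the curve obtained by adding $m$ smooth points at infinity to
\[
  \Spec\big( k \cdot 1 \oplus \mathrm{Span}\{ t_i^s \mid 1 \leq i \leq m,\ 0 \neq s \in M_i \} \big), \qquad t_i t_j = 0 \text{ for } i \neq j.
\]
It has $m$ irreducible components and genus $\sum_i g(M_i)$. The origin is its \textbf{vertex}. For $\mathbf{a} \in \NN^m$, the \textbf{partition curve} $X_{\mathbf{a}}$ is the case in which $M_i$ has gaps $1, \ldots, a_i$. We view $X_{\mathbf{a}}$ as a pointed curve by putting all markings at the vertex.
\end{definition}

\subsection{Smoothability of Arf singularities}

In this subsection curves may be disconnected. \textbf{Contracting} a nonempty finite subscheme $Z$ of a curve means forming the pushout along $Z \to \Spec k$. On an affine neighborhood of $Z$, this replaces the coordinate ring by $k + I_Z$.

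\begin{lemma} \label{lem:contract}
Let $X$ be a smoothable curve, and let $Z$ be either a pair of distinct reduced points or an effective Cartier divisor. The curve obtained by contracting $Z$ is smoothable.
\end{lemma}
\begin{proof}
Take a smoothing $\mathcal{X}$ over $R = K[[\pi]]$. After a finite extension, $Z$ lifts to a subscheme $\mathcal{Z}$ which is finite and flat over $R$. For a pair of points we choose a section through each, and for a Cartier divisor we lift local equations. The algebra $R \oplus I_{\mathcal{Z}}$ is flat and commutes with base change. Passing to the generic fiber, we may therefore assume that $X$ is smooth.

Contracting two points of a smooth curve gives a nodal curve, which is smoothable. This proves the first case. In the second, move $Z$ to a reduced divisor and apply the first case repeatedly.
\end{proof}

A numerical monoid $M$ is \textbf{Arf} if $x + y - z \in M$ whenever $x \geq y \geq z$ lie in $M$. The recursive description used below is classical; see \cite{Lip}.

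\begin{proposition} \label{prop:arf}
Suppose each singularity of a curve is a transverse union of branches $k[[M]]$ with $M$ Arf. Then the curve is smoothable. In particular, partition curves are smoothable.
\end{proposition}
\begin{proof}
Let $M \neq \NN$ be Arf with least positive element $\mu$, and put $M' = \{ s - \mu \mid 0 \neq s \in M \}$. The Arf condition shows that $M'$ is an Arf monoid. It contains $\mu$ and has $\mu - 1$ fewer gaps than $M$. Moreover $k[[M]] = k + t^\mu k[[M']]$ arises from $k[[M']]$ by contracting the Cartier divisor $t^\mu = 0$. By induction, the curve is obtained from its normalization by the operations of Lemma \ref{lem:contract}.
\end{proof}

\section{Coordinate changes and their fixed points} \label{sec:borel}

Let $G$ be the group of substitutions $t_i \mapsto a_{i,1} t_i + \cdots + a_{i,c} t_i^c$ with $a_{i,1} \neq 0$, composed modulo the $t_i^{c+1}$. It is connected and triangular, hence solvable, and it acts on $\Ter^\gamma_{(c,\ldots,c)}$. We use its fixed points as Borel-fixed ideals are used for Hilbert schemes \cite{Har}.

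\begin{definition}
For a positive integer $s$, let $s_p$ be the largest power of $p$ dividing $s$, with $s_p = 1$ if $p = 0$. A numerical monoid $M$ is \textbf{Borel} if $s + j s_p \in M$ for all nonzero $s \in M$ and all $j \geq 0$.
\end{definition}

\begin{example}
In characteristic zero the Borel monoids are those with gaps $1, \ldots, a$. In characteristic $p$ there are others, such as $\{0, p\} \cup \ZZ_{\geq 2p}$.
\end{example}

\begin{lemma} \label{lem:fixed}
A $G$-fixed $k$-point $B$ of a territory is a transverse union of monomial branches $k[[M_i]]$ with each $M_i$ Borel. Every Borel monoid is Arf.
\end{lemma}
\begin{proof}
The diagonal torus acts on distinct monomials by distinct characters, so $B$ is monomial. Suppose $t_i^s \in B$ with $s > 0$, and let $j \geq 1$. Since $s/s_p$ is invertible in $k$, there is a unit $u \in k[[t_i]]$ with $u^{s/s_p} = 1 + t_i^j$. Then $B$ contains $(t_i u)^s = t_i^s + t_i^{s + j s_p}$. Hence $M_i$ is Borel.

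Now let $x \geq y \geq z > 0$ lie in a Borel monoid $M$, and choose $s \in \{x,y,z\}$ with $s_p$ minimal. Then $x + y - z$ is at least $s$ and is divisible by $s_p$, so it lies in $M$.
\end{proof}

Acting by $G$ preserves the singularities of a curve but usually changes its isomorphism class. We need to know that it preserves each irreducible component of $\UU_g$, even at points where several components meet.

\begin{lemma} \label{lem:invariance}
Let $C$ be a $k$-point of an irreducible component $W$ of $\UU_g$. Let $G_C$ be the product of the groups $G$ over the singular points of $C$, acting on the product of their territories. Then the closure of the orbit of the point defining $C$ maps into $W$.
\end{lemma}
\begin{proof}
Choose a deformation of $C$ over $K[[\pi]]$ whose generic fiber is the generic point of $W$. Write $K[[u]] = K[[u_1, \ldots, u_N]]$ for the complete local ring of $(G_C)_K$ at the identity. The orbit gives a second deformation of $C$, over $K[[u]]$. It induces the trivial deformation of each complete local ring, because the universal substitution is an automorphism of $\prod_i K[[u]][[t_i]]$.

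Glue the two deformations to one over
\[
  K[[\pi]] \times_K K[[u]] = K[[\pi,u]]/(\pi u_1, \ldots, \pi u_N).
\]
The induced deformations of the singularities are pulled back from $K[[\pi]]$, so they extend over $K[[\pi,u]]$. By Lemma \ref{lem:local_global} and Grothendieck's existence theorem, the glued family extends to a morphism $\Spec K[[\pi,u]] \to \UU_g$. Its image is irreducible and contains the generic point of $W$, so it lies in $W$. In particular the generic point of $G_C$ maps into $W$, and $W$ is closed.
\end{proof}

\begin{theorem} \label{thm:equinormalized}
Let $C$ be a $k$-point of $\UU_g$, with coordinates chosen on the branches of its singularities. There is a smoothable curve $C'$ with the same seminormalization and the same delta invariants as $C$ which lies on every irreducible component containing $C$. In the given coordinates, its singularities are transverse unions of branches $k[[M]]$ with $M$ Borel.
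\end{theorem}
\begin{proof}
The orbit closure in Lemma \ref{lem:invariance} is projective and $G_C$ is connected and solvable. By Borel's fixed point theorem it contains a fixed point. Let $C'$ be the corresponding curve, and apply Lemmas \ref{lem:fixed} and \ref{lem:invariance} and Proposition \ref{prop:arf}.
\end{proof}

\section{Degeneration to partition curves} \label{sec:cones}

\subsection{Sweeping out the cone}

The next lemma is the construction of Pinkham and Polishchuk mentioned in the introduction. We give a proof that works in all characteristics and keeps track of the markings.

\begin{lemma} \label{lem:cone}
Let $C$ be a $k$-point of $\UU_{g,n}$. Let $y_1, \ldots, y_m$ be distinct smooth unmarked points, with at least one on each irreducible component.
\begin{enumerate}
  \item $C$ specializes to a curve whose normalization is $m$ copies of $\PP^1$, in which the $m$ origins are identified and all other points are smooth.
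  \item If $\mathbf{a} \in \NN^m$ has sum $g$ and $h^0(C, \OO(\sum_i a_i y_i)) = 1$, then $C$ specializes to $X_{\mathbf{a}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose positive integers $w_i$ and put
\[
  F_d = H^0\Big(C, \OO\Big(\sum_i \lfloor d/w_i \rfloor y_i\Big)\Big), \qquad F = \bigoplus_{d \geq 0} F_d.
\]
This is the section ring of an ample $\QQ$-divisor, so it is finitely generated and $\Proj F = C$. Let $u \in F_1$ be the function $1$. Taking leading coefficients at the $y_i$ embeds $B = F/uF = \bigoplus_d F_d/F_{d-1}$ as a graded subalgebra of $k + \prod_i t_i k[t_i]$. Here $t_i$ stands for the inverse of a uniformizer at $y_i$ and has degree $w_i$. For large $d$ we have $\dim F_d = 1 - g + \sum_i \lfloor d/w_i \rfloor$, so $B$ has codimension $g$.

Give $z$ degree $1$ and $\pi$ degree $0$, and consider
\[
  \Proj F[z,\pi]/(u - \pi z) \longrightarrow \Spec k[\pi].
\]
The degree $d$ part of this ring is a finite $k[\pi]$-module whose fibers all have dimension $\dim F_d$, so the family is flat. Away from $\pi = 0$ it is the constant family $C$. The special fiber $\Proj B[z]$ contains $\Spec B$ as the chart $z \neq 0$. Since $B$ contains all large powers of each $t_i$, this fiber agrees away from the origin with the disjoint union of the curves $\Proj k[t_i,z] \cong \PP^1$. A marking $x$ extends to the section given by $z \mapsto 1$ and $f \mapsto f(x) \pi^d$ for $f \in F_d$, which passes through the origin. This proves (i).

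For (ii), let $L = \prod_i (a_i + 1)$ and $w_i = L/(a_i + 1)$. Then $F_{L-1} = H^0(C, \OO(\sum_i a_i y_i)) = k$. Hence $B \subseteq k + \prod_i t_i^{a_i + 1} k[t_i]$. Both sides have codimension $g$, so they are equal.
\end{proof}

\begin{corollary} \label{cor:borel_curve}
Let $C$ be a $k$-point of $\UU_g$ with $e$ irreducible components. There are Borel monoids $M_1, \ldots, M_e$ such that $X(M_1, \ldots, M_e)$ lies on every irreducible component of $\UU_g$ containing $C$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:cone}(i) with $m = e$, and apply Theorem \ref{thm:equinormalized} to the result.
\end{proof}

\subsection{Nonspecial divisors on Borel curves}

\begin{lemma} \label{lem:nonspecial}
Let $M$ be a Borel monoid and write $g(M) = a_1 + \cdots + a_l$ with $a_j \geq 0$. If $p > 0$, assume $a_j < p$ for all $j$. Then $h^0(X(M), \OO(\sum_j a_j y_j)) = 1$ for general points $y_1, \ldots, y_l$.
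\end{lemma}
\begin{proof}
Let $y_j$ be the point $t = 1/\alpha_j$. The functions on $\PP^1$ with poles bounded by $\sum_j a_j y_j$ are spanned by $1$ and
\[
  \Big( \frac{t}{1 - \alpha_j t} \Big)^{b} = \sum_{s \geq 1} \binom{s-1}{b-1} \alpha_j^{s - b} t^s, \qquad 1 \leq b \leq a_j.
\]
Such a function is regular at the vertex exactly when its coefficient of $t^s$ vanishes for every gap $s$. So we must show that the square matrix $\big( \binom{s-1}{b-1} \alpha_j^{s-b} \big)$, with rows indexed by the gaps $s$ and columns by the pairs $(j,b)$, has nonzero determinant in $k[\alpha_1, \ldots, \alpha_l]$.

Laplace expansion writes the determinant as a sum over decompositions of the set of gaps into subsets $\Gamma_j$ of size $a_j$. By Vandermonde's formula the corresponding term is
\[
  \pm \prod_j \Bigg( \frac{\prod_{s < s' \in \Gamma_j} (s' - s)}{\prod_{0 \leq b < a_j} b!} \; \alpha_j^{\sum_{s \in \Gamma_j} s - \binom{a_j + 1}{2}} \Bigg).
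\]
Let $\Gamma_1$ consist of the first $a_1$ gaps, $\Gamma_2$ of the next $a_2$, and so on. No other decomposition gives the same monomial, since the exponent of $\alpha_1$ forces $\Gamma_1$, then that of $\alpha_2$ forces $\Gamma_2$, and so on. This finishes the proof if $p = 0$.

If $p > 0$, we must check that the elements of each $\Gamma_j$ are distinct modulo $p$. Since $M$ is Borel, every positive integer that is prime to $p$ and smaller than some gap is a gap. If $s < s'$ in $\Gamma_j$ were congruent, there would thus be at least $p - 2$ gaps strictly between them. This would give $a_j \geq p$.
\end{proof}

\begin{proposition} \label{prop:split}
Let $M_1, \ldots, M_e$ be Borel monoids. Form $\mathbf{a}$ by replacing each entry of $(g(M_1), \ldots, g(M_e))$ by a nonempty list of non-negative integers with that sum, all less than $p$ if $p > 0$. Then $X(M_1, \ldots, M_e)$, with any markings, specializes to $X_{\mathbf{a}}$.
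\end{proposition}
\begin{proof}
On the component $X(M_i)$ choose one general point for each entry of the $i$th list. By Lemma \ref{lem:nonspecial}, a section of $\OO(\sum_j a_j y_j)$ is constant on each component, hence constant. Now apply Lemma \ref{lem:cone}(ii).
\end{proof}

\section{Singularities that deform only inside their territories} \label{sec:rigid}

For the lower bounds we need components of $\UU_g$ whose generic curves we can describe. They come from graded singularities with no deformations of negative weight.

\subsection{A criterion}

Let $b$ be a positive integer invertible in $k$. Put $\Lambda = \ZZ \times \ZZ/b$ and let $\deg$ be the first projection. We write $\chi^s$ for the monomial of $s \in \Lambda$, and identify $k[\Lambda]$ with $k[t,t^{-1}]^b$. Let $M \subset \Lambda$ be a submonoid consisting of $0$ and all but finitely many elements of positive degree. Then $\Spec k[M]$ is smooth away from the origin, where it has $b$ branches and complete local ring $k[[M]]$.

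\begin{definition}
For $\ell \in \Lambda$, let $M_\ell = \{ s \in M \mid s + \ell \notin M \}$. If $s, s' \in M$ and $s + s' \in M_\ell$, then $s, s' \in M_\ell$. A function $f : M_\ell \to k$ is \textbf{additive} if $f(s + s') = f(s) + f(s')$ for all such $s, s'$. We call $M$ \textbf{negatively rigid} if, whenever $\deg \ell < 0$, every additive function on $M_\ell$ is a scalar multiple of $\deg$.
\end{definition}

This condition depends on $k$ only through $p$. It expresses the vanishing of $T^1$ in negative degrees, in the description of \cite{RV, Buc}. We use it directly.

\begin{proposition} \label{prop:rigid}
Suppose $M$ is negatively rigid and contains all elements of degree at least $c \geq 1$. Let $R = k[[\pi]]$. Every formal deformation of $k[[M]]$ over $R$ is isomorphic to an algebra $\mathscr{B}$ with
\[
  R + t^c R[[t]]^b \subseteq \mathscr{B} \subseteq R + t R[[t]]^b,
\]
where $R[[t]]^b/\mathscr{B}$ is free over $R$ and the inclusion reduces to $k[[M]] \subseteq k[[t]]^b$.
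\end{proposition}
\begin{proof}
Let $R_j = R/\pi^{j+1}$. By Lemma \ref{lem:local_global}, the deformation is the completion of a compatible system of flat $R_j$-algebras $B_j$ with $B_0 = k[M]$. The complement of the origin in $\Spec B_j$ is a deformation of the smooth affine scheme $\Spec k[\Lambda]$. So it is trivial, and every trivialization over $R_{j-1}$ lifts. A trivialization gives an inclusion $B_j \subseteq R_j[\Lambda]$.

We claim that the trivializations can be chosen compatibly so that each $\chi^s$, $s \in M$, has a lift $x_s \in B_j$ with no terms of degree less than $\deg s$. Assume this for $j - 1$, and lift the trivialization and the $x_s$ arbitrarily. The $x_s$ form an $R_j$-basis of $B_j$. The part of $x_s$ of degree less than $\deg s$ has the form
\[
  \pi^j \sum_{\deg \ell < 0} f_\ell(s) \chi^{s + \ell}, \qquad f_\ell(s) \in k.
\]

Fix $s, s' \in M$, put $d = \deg(s + s')$, and write $x_s x_{s'} - x_{s + s'} = \sum_u a_u x_u$. All $a_u$ lie in $\pi R_j$. Modulo $\pi^j$, neither the left side nor any $x_u$ with $\deg u \geq d$ has terms of degree less than $d$. The truncations below degree $d$ of the other $x_u$ are linearly independent over $R_{j-1}$, because they are so modulo $\pi$. Hence $a_u \in \pi^j R_j$ when $\deg u < d$. Comparing terms of degree less than $d$ now gives
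\[
  \pi^j \sum_{\deg \ell < 0} \big( f_\ell(s) + f_\ell(s') - f_\ell(s + s') \big) \chi^{s + s' + \ell} = \sum_{u \in M,\ \deg u < d} a_u \chi^u.
\]
So $f_\ell$ is additive on $M_\ell$, and equals $\lambda_\ell \deg$ there for some $\lambda_\ell \in k$. For all but finitely many $\ell$ the function $f_\ell$ vanishes on a fixed finite generating set of $M$, and we take $\lambda_\ell = 0$.

Change the trivialization by the automorphism $\chi^u \mapsto \chi^u - \pi^j \deg(u) \sum_\ell \lambda_\ell \chi^{u + \ell}$. The part of $x_s$ of degree less than $\deg s$ now lies in $\pi^j k[M] \subseteq B_j$, so we may subtract it. This proves the claim.

We may take $x_0 = 1$. Since $\pi$ is nilpotent, the $x_s$ with $\deg s \geq c$ span $t^c R_j[t]^b$. Thus $R_j + t^c R_j[t]^b \subseteq B_j \subseteq R_j + t R_j[t]^b$. The quotient $R_j[t]^b / B_j$ is free because the remaining $x_s$ are independent modulo $(\pi, t^c)$. Complete at the origin and take the limit over $j$.
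\end{proof}

\begin{corollary} \label{cor:type}
Let $C$ be a curve whose singularities all have the form $k[[M]]$ with $M$ negatively rigid, and have conductances at most $c$. Suppose $C'$ specializes to $C$. Then the connected components of the normalizations of $C'$ and $C$ correspond bijectively, with the same genera. The singular points also correspond bijectively, with the same genera and numbers of branches, and those of $C'$ have conductances at most $c$.
\end{corollary}
\begin{proof}
Realize the specialization by a family $\mathcal{C}$ over $R = K[[\pi]]$ and apply Proposition \ref{prop:rigid} at each singular point. The normalization of $\mathscr{B}$ is $R[[t]]^b$, and normalization commutes with completion because $\mathcal{C}$ is excellent. So the normalization of $\mathcal{C}$ is smooth and proper over $R$ and normalizes both fibers. This gives the first claim. The second can be read off from the algebras $\mathscr{B}$, each of which is singular along a single section.
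\end{proof}

\subsection{Examples with many branches}

Cones over finite sets of points are the classical source of such singularities \cite{Pin, Gre, Ste}. We need explicit ones in every characteristic.

\begin{lemma} \label{lem:lines}
Let $b \geq 100$ be invertible in $k$, and let $\Gamma \subset \ZZ/b$ be $\{0,1,3,7\}$ or $\{0,1,3,7,15\}$. Let $M$ consist of $0$ and all elements of positive degree outside $\{1\} \times \Gamma$. Then $M$ is negatively rigid. The singularity $k[[M]]$ has $b$ branches and genus $|\Gamma|$.
\end{lemma}
\begin{proof}
Let $A$ be the complement of $\Gamma$. Since $A + A = \ZZ/b$, the monoid $M$ is generated in degree one. So it suffices to show that an additive function $f$ is constant on the degree one part of $M_\ell$. We write $f(x)$ for $f(1,x)$. A nonzero residue is a difference of two elements of $\Gamma$ in at most one way, so
\begin{equation} \label{eq:sidon}
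  \text{for } y \neq 0, \text{ at most one } \gamma \in \Gamma \text{ has } y + \gamma \notin A.
\end{equation}

First let $\ell = (-1, -\eta)$. The degree one part of $M_\ell$ is $V = A - \{\eta\}$, and the degree two part is $\eta + \Gamma$. Put $\kappa_\gamma = f(2, \eta + \gamma)$. Suppose $\gamma, \gamma' \in \Gamma$ and that $\eta - y$, $y + \gamma$, $y + \gamma'$ lie in $A$. Adding $\eta - y$ to each of the last two shows that they lie in $V$ and that
\begin{equation} \label{eq:step}
  f(y + \gamma') - f(y + \gamma) = \kappa_{\gamma'} - \kappa_\gamma.
\end{equation}
There is an arc $J \subseteq V$ of $16$ consecutive residues avoiding $\Gamma \cup (\eta - \Gamma)$. By \eqref{eq:step}, $f$ increases by $\lambda = \kappa_1 - \kappa_0$ at each step along $J$. Taking $y$ to be the first element of $J$, we find $\kappa_\gamma - \kappa_0 = \gamma \lambda$ for all $\gamma \in \Gamma$.

Let $x \in V$. By \eqref{eq:sidon} there is $\gamma \in \{0,1\}$ with $\eta - x + \gamma \in A$. Put $y = x - \gamma$, which is nonzero as $x \notin \Gamma$. By \eqref{eq:sidon} again there is $\gamma' \in \{3,7\}$ with $y + \gamma' \in A$. So there is an integer $i$ with $2 \leq i \leq 7$, $x + i \in V$, and $f(x + i) = f(x) + i \lambda$. Such steps cannot jump over $J$. Starting in $J$ and going once around $\ZZ/b$ gives $b \lambda = 0$, so $\lambda = 0$. Starting anywhere in $V$ we reach $J$, so $f$ is constant on $V$.

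If $\deg \ell \leq -2$, note that $M_{\ell + s} \subseteq M_\ell$ for $s \in M$. Two different choices of $s$ with $\deg(\ell + s) = -1$ show that $f$ is constant on $A - \{\eta\}$ for two different $\eta$, hence on $A$.
\end{proof}

\subsection{An example with one branch}

We need just one unibranch example, and we make no attempt to keep it small.

\begin{lemma} \label{lem:unibranch}
There is a numerical monoid $M \neq \NN$ which is negatively rigid in every characteristic.
\end{lemma}

The monoid will be generated by random arithmetic progressions, arranged in blocks. A single block provides enough relations to determine an additive function on any generator. We show that for each $\ell$ the relations of at least one block lie in $M_\ell$.

\begin{proof}
Let $r$ be large and put $D = r^{30}$. Choose $720 \cdot 32$ integers $d_j \in [10D, 11D)$ independently and uniformly. Divide the indices into $720$ \emph{blocks} of size $32$, and divide each block into two halves of size $16$. Let
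\[
  M = \Big\{ \sum_j w_j d_j \;\Big|\; w_j = 0 \text{ or } w_j \geq 4r \text{ for each } j \Big\}.
\]
It is generated by the $u d_j$ with $4r \leq u < 8r$, which are at most $88rD$. Call an integer vector $w$ \emph{admissible} if it has at most $22$ nonzero entries, all in $[4r, 88r]$. There are $O(r^{22})$ admissible vectors. Every element of $M$ that is at most $880rD$ equals $w \cdot d$ for an admissible $w$.

\emph{Step 1: good blocks.} For a given block, let $L \subset \ZZ^{32}$ be the lattice of relations among its $d_j$. Call the block \emph{good} if its $d_j$ have greatest common divisor $1$ and $L$ has no nonzero vector of sup norm at most $\varepsilon D^{1/31}$. We claim that for a small fixed $\varepsilon > 0$ this has probability at least $1/2$.

A prime $l < 11D$ divides all $32$ numbers with probability at most $(1/l + 1/D)^{32}$, and these bounds sum to less than $1/4$. Next let $z$ be a primitive vector of sup norm $h \leq D$, say with $|z_1| = h$. Each $d_j$ takes each residue modulo $h$ with probability at most $2/h$. So $h$ divides $\sum_{j \geq 2} z_j d_j$ with probability $O(1/h)$, and then at most one value of $d_1$ puts $z$ in $L$. There are $O(h^{31})$ vectors of norm $h$. Summing $O(h^{30}/D)$ over $h \leq \varepsilon D^{1/31}$ gives $O(\varepsilon^{31})$, which proves the claim.

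For a good block, $L$ has rank $31$ and covolume $O(D)$. By Minkowski's second theorem it has a basis of vectors of length $O(D^{1/31}) = o(r)$.

\emph{Step 2: representations.} Let $0 \leq x \leq 88rD$ be an integer. A \emph{representation} of $x$ in a block is an integer vector $u$ indexed by the block, with entries in $[4r,5r]$, such that
\[
  x + u^- \cdot d = u^+ \cdot d.
\]
Here $u^+$ and $u^-$ are the restrictions of $u$ to the two halves, extended by zero. Both sides are at most $880rD$. Since $16(4.99 \cdot 10 - 4.01 \cdot 11) > 88$, the equation has a real solution with entries in $[4.01r, 4.99r]$. If the block is good, there is an integer solution within distance $o(r)$ of it. We may also add any vector of our basis of $L$ to $u^+ - u^-$ and still have a representation. So in a good block representations of $x$ exist, and the differences of the corresponding vectors $u^+ - u^-$ generate $L$.

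\emph{Step 3: witnesses.} Fix integers $\ell < 0$ and $0 \leq x, x' \leq 88rD$. Let $w$ be admissible, and let $w'$ be its restriction to a given block. Call $w$ a \emph{witness} against the block if either
\begin{enumerate}[(a)]
  \item $w \cdot d = u d_j + \ell$ for some $j$ in the block and some integer $u \in [4r, 12r]$; or
  \item $w \cdot d = u^+ \cdot d + \ell$ for some representation $u$ of $x$ or $x'$ in the block, and $w' \neq u^-$.
\end{enumerate}
Condition on all $d_j$ outside the block. In (a) there are $O(r^{23})$ choices of $(w,u,j)$. The equation cannot hold if $w'$ is $u$ times the $j$th basis vector, since $\ell < 0$. Otherwise it holds with probability at most $1/D$.

In (b) there are $O(r^{54})$ choices of $(w,u)$, and $w' = u^+$ is impossible since $\ell < 0$. Each choice imposes two linear equations on the $d_j$ in the block, with coefficient vectors $u^+ - u^-$ and $u^+ - w'$. If these were dependent, we would have $w' = (1 - \mu) u^+ + \mu u^-$ with $\mu \neq 0, 1$. Then $w'$ would have $32$ nonzero entries, which is too many. So both equations hold with probability at most $1/D^2$. Altogether a witness exists with conditional probability $O(r^{-6})$.

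Suppose there is a witness against every block. Choose one for each, and draw an arrow from each block to the other blocks meeting the support of its witness. At most $22$ arrows leave each block, so every subgraph has a vertex of degree at most $44$, and the graph is $45$-colorable. Hence there are $720/45 = 16$ blocks each of which has a witness whose support avoids the other $15$. For a fixed set of $16$ blocks, these $16$ events are independent once we condition on the $d_j$ outside them. So the probability that every block has a witness is $O(r^{-96})$.

There are no witnesses when $\ell < -880rD$, so only $O(r^{93})$ triples $(\ell,x,x')$ matter. By Step 1, all blocks are good with probability at least $2^{-720}$. For large $r$ we can therefore fix the $d_j$ so that all blocks are good and, for each triple, some block has no witness. In particular $M$ is a numerical monoid.

\emph{Step 4: rigidity.} Let $\ell < 0$, let $f$ be additive on $M_\ell$, and let $x, x' \in M_\ell$ be among the generators listed above. Take a block with no witness. By (a), $u d_j \in M_\ell$ for $j$ in the block and $4r \leq u \leq 12r$. The relations
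\[
  f((u+1) d_j) + f(4r d_j) = f(u d_j) + f((4r + 1) d_j) \quad (4r \leq u < 8r), \qquad f(8r d_j) = 2 f(4r d_j)
\]
show that $f(u d_j) = u \lambda_j$ for $4r \leq u \leq 8r$, for some $\lambda_j \in k$.

Let $u$ be a representation of $x$. If $u^+ \cdot d + \ell$ were in $M$, it would equal $w \cdot d$ with $w$ admissible, and (b) would force $w' = u^-$. Then $x + \ell \in M$, which is false. So $u^+ \cdot d \in M_\ell$, and additivity gives
\[
  f(x) = \sum_j (u_j^+ - u_j^-) \lambda_j.
\]
By Step 2, the functional $(\lambda_j)$ vanishes on $L$. Since the $d_j$ identify $\ZZ^{32}/L$ with $\ZZ$, there is $\lambda \in k$ with $\lambda_j = \lambda d_j$ throughout the block. Thus $f(x) = \lambda x$, and likewise $f(x') = \lambda x'$.

If some generator $x' \in M_\ell$ is nonzero in $k$, then $\lambda = f(x')/x'$ works for every generator $x \in M_\ell$. Otherwise $\lambda = 0$ does. Every element of $M_\ell$ is a sum of generators in $M_\ell$, so $f = \lambda \deg$.
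\end{proof}

\begin{remark}
By Corollary \ref{cor:type}, every deformation of this singularity has a singular branch. This is contrary to the expectation in \cite[Introduction]{Ste} that generic singularities have smooth branches. We use the lemma only as an input to Theorem \ref{thm:sharp_p}.
\end{remark}

\section{Lower bounds} \label{sec:lower}

\subsection{Constraints on monomial limits}

\begin{lemma} \label{lem:limits}
Suppose a curve $C$ of genus $g$ specializes to $Y = X(M_1, \ldots, M_m)$. Let $\mu_i$ be the least positive element of $M_i$.
\begin{enumerate}
  \item If the connected components of the normalization of $C$ have genera $h_1, \ldots, h_e$, there is a partition of $\{1, \ldots, m\}$ into nonempty sets $I_1, \ldots, I_e$ with $h_a \leq \sum_{i \in I_a} g(M_i)$.
  \item If $C$ has normalization $\PP^1$ and a single singular point, of genus $\gamma$, then we have $g \leq \gamma + \sum_i (\mu_i - 1)$.
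  \item Let $p > 0$ and let $q$ be a power of $p$. If $C$ is integral of geometric genus $h$ and its singularities are unibranch with conductances at most $q$, then $\sum_i \lfloor (\mu_i - 1)/q \rfloor \leq h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Realize the specialization by a family $\mathcal{Y}$ over $R = K[[\pi]]$. After a finite extension, the normalization of the generic fiber is smooth with geometrically connected components, and the singular points and their preimages are rational. Let $\mathcal{T} \to \mathcal{Y}$ be the normalization, and let $T$ be its special fiber. We regard all sheaves as sheaves on $\mathcal{Y}$.

The finite map $T \to Y$ is an isomorphism over the smooth locus of $Y$. Also $T$ is Cohen--Macaulay of pure dimension one, being a Cartier divisor on a normal surface. So $T$ is reduced and is a partial normalization of $Y$. In particular $\OO_Y \to \OO_T$ is injective, so $\mathcal{Q} = \OO_{\mathcal{T}}/\OO_{\mathcal{Y}}$ is a finite free $R$-module. By Zariski's connectedness theorem and flatness, the connected components $T_a$ of $T$ correspond to those of the normalization of $C$, and $T_a$ has genus $h_a$.

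(i) Let $I_a$ index the irreducible components of $T_a$. Each of them has one point over the vertex, and they can meet only there. As $T_a$ is connected, these points coincide. Hence $T_a$ lies between the subcurve of $Y$ indexed by $I_a$ and the seminormalization of that subcurve. Its genus is therefore at most $\sum_{i \in I_a} g(M_i)$.

In (ii) and (iii), $T$ is connected. Write $B_Y \subseteq B_T \subseteq B^+ = K + \prod_i t_i K[t_i]$ for the coordinate rings of $Y$, $T$, and the seminormalization, with the points at infinity removed. The codimension of $B_T$ in $B^+$ is the geometric genus of $C$.

(ii) Here $B_T = B^+$. Let $\mathcal{I} \subset \OO_{\mathcal{T}}$ be the ideal of functions vanishing at the points of the generic fiber above its singularity, and let $\mathcal{J} = \mathcal{I} \cap \OO_{\mathcal{Y}}$. Then $\mathcal{I}/\mathcal{J} \subseteq \mathcal{Q}$ is free of rank $\gamma$. So the images $J \subseteq I$ of these ideals in $B_T$ satisfy $\dim I/J \leq \gamma$. The ideal $\mathcal{J}$ defines a section of singular points, which must pass through the vertex. Thus $J$ is the maximal ideal of the vertex in $B_Y$. Since $I$ is an ideal of $B^+$ containing $t_i^{\mu_i}$, it contains $t_i^s$ for all $s \geq \mu_i$. Hence there are at most $\gamma$ pairs $(i,s)$ with $s > \mu_i$ a gap of $M_i$. This is the claim.

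(iii) On the generic fiber, the $q$th power of a local function on the normalization is a constant modulo $t^q$ at each singular branch. It therefore descends to the curve. Since $\mathcal{Q}$ is torsion-free, $f^q \in \OO_{\mathcal{Y}}$ for every local section $f$ of $\OO_{\mathcal{T}}$. Thus $B_T \subseteq \{ f \in B^+ \mid f^q \in B_Y \}$. The codimension of the right side in $B^+$ is the number of pairs $(i,s)$ with $qs$ a gap of $M_i$. This is at least $\sum_i \lfloor (\mu_i - 1)/q \rfloor$.
\end{proof}

Part (iii) has no counterpart in characteristic zero. It comes from a purely inseparable map of small degree, in the spirit of Schmidt's curves with nonclassical gap sequences \cite{Sch}.

\subsection{Components that meet only in very reducible curves}

\begin{theorem} \label{thm:sharp_zero}
Given positive integers $e_1, \ldots, e_r$, for all large $g$ and all $n$ there are irreducible components $W_j$ of $\UU_{g,n}$ with $e(W_j) = e_j$ and $e(W_1 \cap \cdots \cap W_r) \geq 1 + \sum_j (e_j - 1)$.
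\end{theorem}
\begin{proof}
Fix $b \geq \max(100, e_1, \ldots, e_r)$ invertible in $k$. Put $\kappa_j = b + 4 - e_j$ and $E = \sum_j (e_j - 1)$. Choose non-negative integers $h_{j,a}$, for $1 \leq a \leq e_j$, with $\sum_a h_{j,a} = g - \kappa_j$ for each $j$. As $g$ grows, the number of such arrays is asymptotic to a positive multiple of $g^E$.

For each $j$, take smooth curves of genera $h_{j,1}, \ldots, h_{j,e_j}$ and $b$ points on their disjoint union, at least one on each. Glue these points into the genus $4$ singularity of Lemma \ref{lem:lines}. The result is a curve of genus $g$. Mark it arbitrarily and let $W_j$ be a component of $\UU_{g,n}$ containing it. By Corollary \ref{cor:type}, the normalization of the generic curve of $W_j$ has components of genera $h_{j,1}, \ldots, h_{j,e_j}$. Lemma \ref{lem:forget}, Corollary \ref{cor:borel_curve} and Lemma \ref{lem:limits}(i) then give $e(W_j) = e_j$.

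Suppose the $W_j$ share a curve with $m \leq E$ irreducible components. By Lemma \ref{lem:forget} and Corollary \ref{cor:borel_curve}, their generic curves all specialize in $\UU_g$ to a single $X(M_1, \ldots, M_m)$. Lemma \ref{lem:limits}(i) gives, for each $j$, a partition $(I_{j,a})_a$ of $\{1, \ldots, m\}$ such that the differences $\sum_{i \in I_{j,a}} g(M_i) - h_{j,a}$ are non-negative. For fixed $j$ they sum to $\kappa_j$.

The array $(h_{j,a})$ is determined by the numbers $g(M_i)$, the partitions, and these differences. There are $O(g^{m-1})$ choices for the first and $O(1)$ for the rest. So only $O(g^{E-1})$ arrays arise in this way, and for large $g$ some array does not.
\end{proof}

\begin{remark} \label{rem:infinite}
For any $g \geq 4$ we can take $e_1 = b$ in this construction, with $b$ arbitrarily large. So $e(W)$ is unbounded and $\UU_{g,n}$ has infinitely many irreducible components.
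\end{remark}

\begin{theorem} \label{thm:sharp_p}
There is an absolute constant $c_0$ with the following property. If $p > 0$ and $q \geq c_0$ is a power of $p$, then for all $g$ and $n$ there are irreducible components $W_1, W_2$ of $\UU_{g,n}$ with $e(W_1) = e(W_2) = 1$ and $e(W_1 \cap W_2) \geq g/(q-1) - c_0$.
\end{theorem}
\begin{proof}
Let $M$ be the monoid of Lemma \ref{lem:unibranch}. Put $\delta_0 = g(M)$ and $c_0 = 2\delta_0 + 104$. The conductor of $M$ is at most $2\delta_0 \leq q$. If $g < 104$, take $W_1 = W_2 = \VV_{g,n}$. Assume now that $g \geq 104$.

Choose $\gamma \in \{4,5\}$ so that $b = g + 1 - \gamma$ is prime to $p$. Let $C_1$ be $\PP^1$ with $b$ points glued into the genus $\gamma$ singularity of Lemma \ref{lem:lines}. Write $g = N\delta_0 + h$ with $0 \leq h < \delta_0$, and let $C_2$ be an integral curve of geometric genus $h$ with $N$ singularities $k[[M]]$. Both curves have genus $g$. Mark them arbitrarily, and let $W_j$ be a component containing $C_j$. By Corollary \ref{cor:type}, the generic curves of $W_1$ and $W_2$ satisfy the hypotheses of parts (ii) and (iii) of Lemma \ref{lem:limits}, respectively.

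Let $m = e(W_1 \cap W_2)$; the intersection is nonempty by Theorem \ref{thm:main}. By Lemma \ref{lem:forget} and Corollary \ref{cor:borel_curve}, both generic curves specialize in $\UU_g$ to some $X(M_1, \ldots, M_m)$. Hence
\[
  g - 5 \leq \sum_i (\mu_i - 1) \leq \sum_i \Big( q - 1 + q \Big\lfloor \frac{\mu_i - 1}{q} \Big\rfloor \Big) \leq m(q-1) + qh.
\]
It follows that $m \geq g/(q-1) - 5 - 2h \geq g/(q-1) - c_0$.
\end{proof}

\section{Close connectedness in every characteristic} \label{sec:main}

It remains to prove the two main theorems.

\begin{theorem} \label{thm:main}
Let $k$ be any field, not necessarily algebraically closed. Any finitely many points of $\UU_{g,n} \times \Spec k$ specialize to a common partition curve. Consequently, a set of irreducible components has nonempty intersection if and only if it is finite. In that case the intersection is connected and contains a smoothable $k$-point.
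\end{theorem}
\begin{proof}
Represent the points by pointed curves over one algebraically closed extension of $k$, and let $e$ bound their numbers of irreducible components. Let $C$ be one of them. The dualizing sheaf of $C$ is torsion-free, so each nonzero section is nonzero at infinitely many smooth points. We can therefore choose distinct smooth unmarked points $y_1, \ldots, y_g$, one at a time, so that $h^0(\omega_C(-\sum_i y_i)) = 0$. By Riemann--Roch, $h^0(\OO(\sum_i y_i)) = 1$. Choose $e$ further smooth unmarked points, at least one on each irreducible component.

By Lemma \ref{lem:cone}(ii), $C$ specializes to $X_{\mathbf{a}}$, where $\mathbf{a}$ consists of $g$ ones and $e$ zeros. This pointed curve does not depend on $C$ and is defined over $k$. It is smoothable by Proposition \ref{prop:arf} and Lemma \ref{lem:forget}.

Applied to the generic points of finitely many components, this gives a smoothable $k$-point in their intersection. Applied to two points of a closed subset, it shows that every nonempty closed subset is connected. Finally, the stack is locally of finite type, so only finitely many irreducible components pass through any point.
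\end{proof}

\begin{theorem} \label{thm:bound}
Let $k$ be algebraically closed of characteristic $p \geq 0$. For irreducible components $W, W_1, \ldots, W_r$ of $\UU_{g,n}$, we have $e(W \cap \VV_{g,n}) = e(W)$ and
\[
  e(W_1 \cap \cdots \cap W_r \cap \VV_{g,n}) \leq \theta_p(g) + \sum_{j=1}^r (e(W_j) - 1).
\]
\end{theorem}
\begin{proof}
The equality follows from Theorem \ref{thm:equinormalized} and Lemma \ref{lem:forget}, applied to a curve of $W$ with $e(W)$ irreducible components.

Put $e_j = e(W_j)$. By Corollary \ref{cor:borel_curve} and Lemma \ref{lem:forget}, $W_j$ contains a curve $X(M_{j,1}, \ldots, M_{j,e_j})$ with some markings, where the $M_{j,i}$ are Borel. List, with repetitions, the partial sums
\[
  g(M_{j,1}) + \cdots + g(M_{j,i}), \qquad 1 \leq j \leq r, \quad 1 \leq i < e_j.
\]
If $p > 0$, add to the list the $\theta_p(g) - 1$ positive multiples of $p - 1$ that are less than $g$. The list has $m - 1$ entries, where $m = \theta_p(g) + \sum_j (e_j - 1)$. Sort it as $s_1 \leq \cdots \leq s_{m-1}$, put $s_0 = 0$ and $s_m = g$, and let $a_i = s_i - s_{i-1}$.

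If $p > 0$, each $a_i$ is less than $p$. For each $j$, the entries contributed by $W_j$ cut $\mathbf{a}$ into $e_j$ nonempty lists with sums $g(M_{j,1}), \ldots, g(M_{j,e_j})$. By Proposition \ref{prop:split}, $X_{\mathbf{a}}$ lies in every $W_j$. It is smoothable and has $m$ irreducible components.
\end{proof}

\begin{thebibliography}{BGS23}

\bibitem[Boz24]{Boz24} S.~Bozlee, \emph{Connectedness of the moduli space of all reduced curves}, arXiv:2407.07657.

\bibitem[Boz26]{Boz26} S.~Bozlee, \emph{Close connectedness of the moduli stack of reduced curves}, arXiv:2604.03930.

\bibitem[BGS23]{BGS} S.~Bozlee, C.~Guevara, and D.~Smyth, \emph{A stratification of moduli of arbitrarily singular curves}, arXiv:2307.10013.

\bibitem[Buc80]{Buc} R.-O.~Buchweitz, \emph{On deformations of monomial curves}, S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980.

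\bibitem[Gre82]{Gre} G.-M.~Greuel, \emph{On deformation of curves and a formula of Deligne}, Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982.

\bibitem[Har66]{Har} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966).

\bibitem[Ish80]{Ish} S.~Ishii, \emph{Moduli of subrings of a local ring}, J. Algebra \textbf{67} (1980).

\bibitem[Lip71]{Lip} J.~Lipman, \emph{Stable ideals and Arf rings}, Amer. J. Math. \textbf{93} (1971).

\bibitem[Mum75]{Mum} D.~Mumford, \emph{Pathologies IV}, Amer. J. Math. \textbf{97} (1975).

\bibitem[Pin74]{Pin} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Pol17]{Pol17} A.~Polishchuk, \emph{Moduli of curves, Gr\"obner bases, and the Krichever map}, Adv. Math. \textbf{305} (2017), arXiv:1509.07241.

\bibitem[Pol19]{Pol19} A.~Polishchuk, \emph{Moduli of curves with nonspecial divisors and relative moduli of $A_\infty$-structures}, J. Inst. Math. Jussieu \textbf{18} (2019), arXiv:1511.03797.

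\bibitem[RV77]{RV} D.~S.~Rim and M.~A.~Vitulli, \emph{Weierstrass points and monomial curves}, J. Algebra \textbf{48} (1977).

\bibitem[Sch39]{Sch} F.~K.~Schmidt, \emph{Zur arithmetischen Theorie der algebraischen Funktionen II}, Math. Z. \textbf{45} (1939).

\bibitem[Smy13]{Smy} D.~I.~Smyth, \emph{Towards a classification of modular compactifications of $\mathcal{M}_{g,n}$}, with an appendix by J.~Hall, Invent. Math. \textbf{192} (2013).

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ste25]{Ste} J.~Stevens, \emph{Non-smoothable curve singularities}, arXiv:2504.00854.

\end{thebibliography}

\end{document}
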